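\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{{\bf W}}
\newcommand{\LL}{{\bf L}}
\newcommand{\M}{\mathfrak M}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Existence criteria for quasilinear and Hessian equations\\
with exponential reaction and measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We give necessary and sufficient conditions on a measure $\mu\ge0$ for the solvability of $-\Delta_pu=g(u)+\mu$ and $F_k[-u]=g(u)+\mu$ when $g(u)\sim e^{au^\beta}$. In any bounded domain, the first equation is solvable for a small multiple of $\mu$ if and only if $e^{\delta v^\beta}$ is integrable for some $\delta>0$ and some renormalized solution of $-\Delta_pv=\mu$. When the reaction carries a small coefficient, a Hardy inequality determines the exact critical value of $a$. In $\R^N$ the criterion is a testing inequality for Wolff potentials on balls. It needs no assumption on the support of $\mu$, and it extends to reactions of arbitrarily fast growth. We also prove that, unlike for power reactions, no capacity can describe the admissible measures. In particular the sufficient condition of Nguyen and V\'eron is not necessary, and their necessary condition is not sufficient.
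\end{abstract}

\section{Introduction}

Let $\Omega$ be a bounded domain of $\R^N$, $N\ge2$, and put $R=2\diam\Omega$. We write $\Delta_pu={\rm div}(|\nabla u|^{p-2}\nabla u)$, and $F_k[u]$ for the $k$-th elementary symmetric function of the eigenvalues of $D^2u$. We ask for which nonnegative measures $\mu$ there is a nonnegative solution of
\begin{equation}\label{P}
-\Delta_pu=\lambda g(u)+\mu\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
of
\begin{equation}\label{H}
F_k[-u]=\lambda g(u)+\mu\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega,
\end{equation}
or of the corresponding equations in $\R^N$. Here $0<\lambda\le1$, and the model reaction is
\[
P_{l,a,\beta}(t)=\sum_{j\ge l}\frac{(at^\beta)^j}{j!},\qquad a,\beta>0,\quad l\in\mathbb N,\quad l\beta>p-1,
\]
with $p=k+1$ in the Hessian case. For $\alpha>0$ and $0<T\le\infty$, the truncated Wolff potential is
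\[
\W^T_{\alpha,p}[\mu](x)=\int_0^T\Big(\frac{\mu(B_t(x))}{t^{N-\alpha p}}\Big)^{\frac1{p-1}}\frac{dt}t .
\]
We omit $T$ when it is infinite, and $\LL^r_{\alpha,p}[\mu](x)$ is the same integral taken over $(r,\infty)$. The restriction of $\mu$ to $E$ is $\mu_E$, and measures on $\Omega$ are extended by zero.

For $p=2$ and convex $g$, Baras and Pierre \cite{BP} found an existence criterion by a duality argument which relies on the linearity of the operator. For general $p$ and $g(t)=t^q$, Phuc and Verbitsky \cite{PV1,PV2} settled the question in $\R^N$, and in $\Omega$ for compactly supported $\mu$. Up to constants, solvability is then equivalent to the domination of $\mu$ by a Riesz or Bessel capacity, and also to a testing inequality on balls.

The reaction $P_{l,a,\beta}$, with $\beta\ge1$, $p<N$ and $\lambda=1$, was studied by Nguyen and V\'eron \cite{NV}. They proved that \eqref{P} is solvable if
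\begin{equation}\label{NVs}
\mu(B_t(x))\le M\,t^{N-p}\Big(\ln\frac1{\min\{t,1/2\}}\Big)^{-\frac{(p-1)(\beta-1)}\beta}\qquad\forall x\in\R^N,\ 0<t\le R,
\end{equation}
with $M$ small. They also proved that solvability implies
\begin{equation}\label{NVn}
\mu(E)\le C_K\,{\rm Cap}_{{\bf G}_p,Q_p^*}(E)\qquad\text{for all Borel sets }E\subset K\Subset\Omega,
\end{equation}
where ${\rm Cap}_{{\bf G}_p,Q_p^*}$ is an Orlicz--Bessel capacity. They obtained parallel results for \eqref{H}, and in $\R^N$ for compactly supported $\mu$. This pair of conditions was later extended to nonlocal operators by Nguyen, Ok and Song \cite{NOS}. Ma and Wang proved existence for measures of small mass when $p=N$ and $\beta=1$ \cite{MW1}, and carried the sufficient conditions over to Carnot groups \cite{MW2}. As far as we know, the gap between \eqref{NVs} and \eqref{NVn} has remained open. This paper closes it.

We use the following hypotheses on a continuous function $g:[0,\infty)\to[0,\infty)$ which is positive on $(0,\infty)$.
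\begin{itemize}
\item[(G1)] $t^{-q}g(t)$ is nondecreasing for some $q>p-1$.
\item[(G2)] $\displaystyle\limsup_{t\to\infty}\frac{\ln g(t)}{\ln g((1+\e)t)}<1$ for every $\e>0$.
\item[(G3)] $g(2t)/g(t)$ is nondecreasing.
\end{itemize}
Hypothesis (G1) is always in force. We set $h(t)=t^{1-p}g(t)$, $h(0)=0$ and $g(\infty)=h(\infty)=\infty$, so that $h$ is an increasing bijection of $[0,\infty]$. Any sum of powers with positive coefficients satisfies (G3), because $\ln g(e^t)$ is then convex. Thus $P_{l,a,\beta}$ satisfies all three hypotheses, and so does the double exponential $P_{l,1,1}(e^t-1)$.

Let $\M^+_b(\Omega)$ be the set of finite nonnegative measures on $\Omega$. A \emph{potential} of $\mu\in\M_b^+(\Omega)$ is a renormalized solution, in the sense of \cite{DMOP}, of $-\Delta_pv=\mu$ in $\Omega$, $v=0$ on $\partial\Omega$. We never use its uniqueness. A \emph{solution} of \eqref{P} is a function $u\ge0$ such that $g(u)\in L^1(\Omega)$ and $u$ is a potential of $\lambda g(u)+\mu$. For $V\ge0$ we define the Hardy constant
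\[
[V]=\sup\Big\{\int_\Omega V|\psi|^p\,dx:\ \psi\in C_c^\infty(\Omega),\ \int_\Omega|\nabla\psi|^p\,dx\le1\Big\}.
\]
We can now state the results.

\begin{theorem}\label{MT1}
Let $1<p\le N$ and $\e>0$, and let $g$ satisfy {\rm(G1)} and {\rm(G2)}. There is $M>0$, depending only on $N,p,g,\e$ and $|\Omega|$, such that the following holds for $0<\lambda\le1$ and $\mu\in\M_b^+(\Omega)$. If a potential $v$ of $\mu$ satisfies
\begin{equation}\label{suf}
g((1+\e)v)\in L^1(\Omega)\qquad\text{and}\qquad\lambda\,[h((1+\e)v)]\le M,
\end{equation}
then \eqref{P} has a solution $u$ with $v\le u\le v+\e$ a.e.

Conversely, if \eqref{P} has a solution $u$, then $\lambda[h(u)]\le1$ and $\mu$ has a potential $v\le u$. In particular
\begin{equation}\label{nec}
g(v)\in L^1(\Omega)\qquad\text{and}\qquad\lambda\,[h(v)]\le1 .
\end{equation}
\end{theorem}

Nothing is assumed on $\partial\Omega$ or on the support of $\mu$. The factor $1+\e$ cannot be removed, see Remark \ref{sharp}.

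Call $\mu$ \emph{admissible} if \eqref{P}, with $\lambda=1$ and datum $\tau\mu$, has a solution for some $\tau>0$.

\begin{corollary}\label{cor}
Let $1<p\le N$, $g=P_{l,a,\beta}$ and $\mu\in\M_b^+(\Omega)$.
\begin{itemize}
\item[\rm(a)] $\mu$ is admissible if and only if $\int_\Omega e^{\delta v^\beta}dx<\infty$ for some $\delta>0$ and some potential $v$ of $\mu$. One can choose $\tau$ depending on $\mu$ only through $\delta$ and a bound for this integral.
\item[\rm(b)] The condition
\begin{equation}\label{expW}
\exp\big(\delta(\W^R_{1,p}[\mu])^\beta\big)\in L^1(\Omega)\quad\text{for some }\delta>0
\end{equation}
is sufficient for admissibility. If $\mu$ has compact support in $\Omega$, it is also necessary.
\item[\rm(c)] Let $a^*$ be the supremum of the numbers $b\ge0$ such that $e^{bv^\beta}\in L^1(\Omega)$ and $[e^{bv^\beta}]<\infty$ for some potential $v$ of $\mu$. If $a<a^*$, then \eqref{P} has a solution for all small $\lambda$. If $a>a^*$, it has no solution for any $\lambda$.
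\end{itemize}
\end{corollary}

Condition \eqref{NVs} implies \eqref{expW} with uniform bounds (\cite{BNV}, \cite[Theorem 2.2]{NV}), so the corollary contains the existence theorem of \cite{NV}. The next result shows that the capacitary criterion of \cite{PV1} has no analogue here. Given any function $\mathcal C$ from the Borel sets of $\R^N$ to $[0,\infty]$, we say that $\mu$ is \emph{dominated} by $\mathcal C$ if there is $C>0$ with $\mu(E)\le C\,\mathcal C(E)$ for all $E$.

\begin{theorem}\label{MT2}
Let $1<p<N$ and $g=P_{l,a,\beta}$. Suppose that $\overline B_\rho\subset\Omega$, where $B_\rho=B_\rho(0)$ and $\rho\le1/e$, and put
\[
f(x)=|x|^{-p}\big(\ln(1/|x|)\big)^{\frac{p-1}\beta}\chi_{B_\rho}(x).
\]
Then $f\,dx$ is not admissible, but it is dominated by every set function which dominates all the admissible measures supported in $\overline B_\rho$. In particular, for $\beta\ge1$, condition \eqref{NVn} is not sufficient, however small the constant, and some admissible measure violates \eqref{NVs} for every $M$.
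\end{theorem}

In the whole space (G2) is not needed. For $0<\alpha p<N$ and a nonnegative Radon measure $\mu$ on $\R^N$, consider the conditions
\begin{align}
\int_Bg(\W_{\alpha,p}[\mu_B])\,dx&\le\mu(B)&&\text{for every ball }B,\label{test}\\
r^{\alpha p}\,h\big(\LL^r_{\alpha,p}[\mu](x)\big)&\le1&&\text{for all }x\in\R^N,\ r>0.\label{tail}
\end{align}

\begin{theorem}\label{MT3}
Let $1<p<N$ and $\alpha=1$, and let $g$ satisfy {\rm(G1)}. There are $c,C>0$, depending only on $N,p,q$, such that if $\mu$ satisfies \eqref{test} and \eqref{tail}, then for $0<\tau\le c$ the problem
\begin{equation}\label{PR}
-\Delta_pu=g(u)+\tau\mu\ \text{ in }\R^N,\qquad\inf_{\R^N}u=0,
\end{equation}
has a $p$-superharmonic solution with $C^{-1}\W_{\alpha,p}[\tau\mu]\le u\le C\W_{\alpha,p}[\tau\mu]$ a.e. If {\rm(G3)} holds, in particular if $g=P_{l,a,\beta}$, assumption \eqref{tail} can be dropped.

Conversely, if \eqref{PR} has a $p$-superharmonic solution for $\tau=1$, then $c\mu$ satisfies \eqref{test} and \eqref{tail}.
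\end{theorem}

For the Hessian operator we keep the setting of \cite{NV}. Let $1\le k<N/2$, $p=k+1$ and $\alpha=\frac{2k}{k+1}$. Assume that $\Omega$ is of class $C^2$ and uniformly $(k-1)$-convex, that $0\le\varphi\in C(\partial\Omega)$, and that
\begin{equation}\label{data}
\mu=\mu'+f,\qquad\mu'\in\M_b^+(\Omega),\quad\supp\mu'\Subset\Omega,\quad0\le f\in L^m(\Omega)\text{ for some }m>\tfrac N{2k}.
\end{equation}
A \emph{solution} of \eqref{H} is a function $u\ge0$, continuous near and up to $\partial\Omega$, such that $-u$ is $k$-convex and the equation holds in the sense of Hessian measures \cite{TW2}. A \emph{Hessian potential} of $(\mu,\varphi)$ is a solution with $\lambda=0$. The Hardy constant is replaced by the Morrey norm
\[
\|V\|_*=\sup_{x\in\R^N,\ r>0}r^{2k-N}\int_{\Omega\cap B_r(x)}V\,dy .
\]

\begin{theorem}\label{MT4}
In this setting, let $\e>0$ and let $g$ satisfy {\rm(G1)} and {\rm(G2)}. There is $M>0$, depending only on $N,k,g,\e$ and $R$, such that if a Hessian potential $v$ of $(\mu,\varphi)$ satisfies $\lambda\|h((1+\e)v)\|_*\le M$, then \eqref{H} has a solution with $v\le u\le v+\e$ a.e.

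Conversely, if \eqref{H} has a solution $u$, there is a Hessian potential $v\le u$ with $\|h(v)\|_*<\infty$ and
\begin{equation}\label{Hnec}
\lambda\int_{B_r(x)}h(v)\,dy\le C(N,k)\,r^{N-2k}\qquad\text{whenever }B_{25r}(x)\subset\Omega .
\end{equation}

Finally, let $g=P_{l,a,\beta}$. Problem \eqref{H}, with $\lambda=1$ and data $(\tau^k\mu,\tau\varphi)$, is solvable for some $\tau>0$ if and only if $\exp(\delta(\W^R_{\alpha,p}[\mu])^\beta)\in L^1(\Omega)$ for some $\delta>0$. Corollary \ref{cor}{\rm(c)} holds for \eqref{H}, with $a^*$ the supremum of the $b\ge0$ such that $\|e^{bv^\beta}\|_*<\infty$ for some Hessian potential $v$.
\end{theorem}

\begin{theorem}\label{MT5}
Let $1\le k<N/2$, $p=k+1$ and $\alpha=\frac{2k}{k+1}$. Theorem \ref{MT3} holds for the problem $F_k[-u]=g(u)+\tau\mu$ in $\R^N$, $\inf_{\R^N}u=0$, with $-u$ $k$-convex.
\end{theorem}

Both results in $\R^N$ come from the study of an integral equation.

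\begin{theorem}\label{MT6}
Let $p>1$ and $0<\alpha p<N$, and let $g$ satisfy {\rm(G1)}. There is $c=c(N,\alpha,p,q)>0$ such that if $\mu$ has one of the following properties, then $c\mu$ has all of them.
\begin{itemize}
\item[\rm(i)] The equation $u=\W_{\alpha,p}[g(u)+\mu]$ has a nonnegative solution which is finite a.e.
\item[\rm(ii)] $\W_{\alpha,p}\big[g(\W_{\alpha,p}[\mu])\big]\le\W_{\alpha,p}[\mu]<\infty$ a.e.
\item[\rm(iii)] Conditions \eqref{test} and \eqref{tail} hold.
\end{itemize}
Under {\rm(G3)}, condition \eqref{test} alone may be added to the list.
\end{theorem}

\begin{remark}
For $g(t)=t^q$, Theorems \ref{MT3}, \ref{MT5} and \ref{MT6} are due to Phuc and Verbitsky. The splitting of the Wolff potential and the maximal function argument of Section 2 come from \cite{PV1,PV2,NV}, and \eqref{tail} is modelled on the infinitesimal inequalities of \cite{KV,PV2}. What is added there is a treatment of the tail $\LL^r_{\alpha,p}$ without any doubling property of $g$. The passage from exponential integrability to a bounded Wolff potential by H\"older's inequality appears in \cite{MW2}, and it would also give the sufficiency of \eqref{expW}. However, the Wolff estimates lose a constant factor in the exponent, and they are not two-sided near $\partial\Omega$. For this reason Theorem \ref{MT1} is proved without them, through Theorem \ref{pert}. We do not decide the borderline case $a=a^*$ in general, and we do not identify the best constants in $\R^N$.
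\end{remark}

\section{Potential estimates and the Wolff integral equation}

In this section $0<\alpha p<N$, $s=\frac1{p-1}$, $\gamma=N-\alpha p$, $\W=\W_{\alpha,p}$ and $\LL^r=\LL^r_{\alpha,p}$. Constants depend only on $N,\alpha,p,q$ and on the parameters shown. For every measure $\nu$ and every $y\in B_r(x)$,
\begin{equation}\label{split}
2^{-\gamma s}\LL^r[\nu](x)\le\W[\nu](y)\le\W[\nu_{B_{2r}(x)}](y)+2^{\gamma s}\LL^r[\nu](x).
\end{equation}
Indeed, $B_t(y)$ contains $B_{t/2}(x)$ if $t\ge2r$, lies in $B_{2r}(x)$ if $t\le r$, and lies in $B_{2t}(x)$ if $t\ge r$.

Given $\kappa\in(0,1]$ and $A\ge1$, hypothesis (G1) yields
\[
g(\sigma t)\le(\sigma/\kappa)^qg(\kappa t)\le\sigma^{p-1}A^{-1}g(\kappa t)\qquad\text{for }0<\sigma\le\sigma_0(\kappa,A,p,q).
\]
Hence, if $\mu$ satisfies \eqref{test}, \eqref{tail} or (ii) with $A^{-1}g(\kappa\,\cdot)$ in place of $g$, then $\sigma^{p-1}\mu$ satisfies the same condition with $g$ itself. We refer to this as \emph{rescaling}.

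\begin{theorem}\label{T21}
Let $0<\kappa\le1$, and let $\omega\ge\mu$ be a Radon measure such that $\W[\omega]<\infty$ a.e.\ and $g(\kappa\W[\omega])\,dx\le d\omega$. Then $\tau\mu$ satisfies \eqref{test} and \eqref{tail} for $0<\tau\le c(\kappa)$.
\end{theorem}

\begin{proof}
We may assume that $\omega\ne0$. Given a ball $B$, write $\mu_B=\zeta\omega$ with $0\le\zeta\le1$. Let $M_\omega$ be the centered maximal operator of $\omega$. By Besicovitch's covering theorem it is bounded on $L^{qs}(\omega)$, with a bound depending only on $N$ and $qs>1$. We have $\W[\mu_B]\le(M_\omega\zeta)^s\W[\omega]$ and $M_\omega\zeta\le1$. So (G1) gives
\[
\int_{\R^N}g(\kappa\W[\mu_B])\,dx\le\int_{\R^N}(M_\omega\zeta)^{qs}g(\kappa\W[\omega])\,dx\le\int_{\R^N}(M_\omega\zeta)^{qs}d\omega\le C\mu(B).
\]

Next fix $x$, and put $\ell(r)=\LL^r[\omega](x)$ and $\kappa_1=2^{-\gamma s}\kappa$. The function $\ell$ is positive, finite by \eqref{split}, and locally Lipschitz. Again by \eqref{split}, $\omega(B_r(x))\ge|B_1|r^Ng(\kappa_1\ell(r))$. Thus
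\[
-\ell'(r)\ge|B_1|^s\,r^{\alpha ps-1}g(\kappa_1\ell(r))^s\qquad\text{for a.e. }r>0 .
\]
Dividing by the last factor, integrating over $(0,r)$ and using (G1), we find
\[
\frac{|B_1|^sr^{\alpha ps}}{\alpha ps}\le\int_{\ell(r)}^\infty\frac{dt}{g(\kappa_1t)^s}\le\frac{\ell(r)}{(qs-1)\,g(\kappa_1\ell(r))^s}.
\]
Therefore $r^{\alpha p}h(\kappa_1\LL^r[\mu](x))\le r^{\alpha p}h(\kappa_1\ell(r))\le C$. Both conclusions follow by rescaling.
\end{proof}

\begin{theorem}\label{T22}
If $\mu$ satisfies \eqref{test} and \eqref{tail}, then $\tau\mu$ satisfies {\rm(ii)} for $0<\tau\le c$.
\end{theorem}

\begin{proof}
Let $\kappa=2^{-\gamma s-2}$ and $d\nu=g(\kappa\W[\mu])\,dx$. Fix $x$ and put $\ell(t)=\LL^t[\mu](x)$, which is finite by \eqref{tail}. By \eqref{split},
\[
\kappa\W[\mu]\le\max\big\{\W[\mu_{B_{2t}(x)}],\ \ell(t)/2\big\}\quad\text{in }B_t(x).
\]
Hence \eqref{test} gives $\nu(B_t(x))\le\mu(B_{2t}(x))+|B_1|t^Ng(\ell(t)/2)$. It follows that $\W[\mu]<\infty$ a.e., and that
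\[
\W[\nu](x)\le C\W[\mu](x)+C\int_0^\infty\big(t^{\alpha p}g(\ell(t)/2)\big)^s\frac{dt}t .
\]
For $j\in\mathbb Z$ let $J_j=\{t:2^j<\ell(t)\le2^{j+1}\}$. On $J_j$ we have $g(\ell(t)/2)\le g(2^j)$, and $t^{\alpha p}\le1/h(2^j)$ by \eqref{tail}. So $J_j$ contributes at most
\[
\frac{g(2^j)^s}{\alpha ps\,h(2^j)^s}=\frac{2^j}{\alpha ps}
\]
to the integral. Since $J_j$ is empty unless $2^j<\W[\mu](x)$, summation gives $\W[\nu](x)\le C\W[\mu](x)$. We conclude by rescaling.
\end{proof}

\begin{theorem}\label{T23}
Assume {\rm(G3)}. If $\mu$ satisfies \eqref{test}, then $\tau\mu$ satisfies \eqref{tail} for $0<\tau\le c$.
\end{theorem}

\begin{proof}
Fix $x$ and $0<r<\rho$. Put $B=B_\rho(x)$ and $m=\LL^r[\mu_B](x)<\infty$. From $m\ge\LL^\rho[\mu_B](x)$ we get $\mu(B)\le C\rho^\gamma m^{p-1}$. By \eqref{split} and \eqref{test}, $|B_1|r^Ng(2^{-\gamma s}m)\le\mu(B)$. With (G1), these two bounds give a constant $c_1>0$ such that
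\begin{equation}\label{ann}
h\Big(c_1\int_r^\rho\Big(\frac{\mu(B_t(x))}{t^\gamma}\Big)^s\frac{dt}t\Big)\le h(c_1m)\le r^{-\alpha p}(\rho/r)^\gamma .
\end{equation}
Define $r_j$, $j\in\mathbb Z$, by $r_j^{-\alpha p}=h(2^j)$. These radii decrease from $\infty$ to $0$. Fix an integer $n\ge\gamma/(\alpha p)$. By (G3), the ratios $h(2^j)/h(2^{j-1})\ge1$ are nondecreasing in $j$, so
\[
r_j^{-\alpha p}\Big(\frac{r_{j-1}}{r_j}\Big)^\gamma\le h(2^j)\Big(\frac{h(2^j)}{h(2^{j-1})}\Big)^n\le h(2^{j+n}).
\]
By \eqref{ann}, the interval $(r_j,r_{j-1})$ contributes at most $2^{j+n}/c_1$ to $\W[\mu](x)$. Thus $c_1\LL^{r_j}[\mu](x)\le2^{j+n+1}$. For $r_j\le r<r_{j-1}$ we obtain
\[
h\big(2^{-n-2}c_1\LL^r[\mu](x)\big)\le h(2^{j-1})\le r^{-\alpha p}.\qedhere
\]
\end{proof}

\begin{lemma}\label{iter}
Let $K\ge1$ and $A=2^{s+1}K^2$. Suppose that $\mu$ satisfies {\rm(ii)} and $0<\tau\le c(K)$, and set $U=A\W[\tau\mu]$. Then $g(U)\in L^1_{loc}(\R^N)$. If moreover $0\le u\le U$ and $\W[\nu]\le K\W[\tau\mu]$ a.e., then $K\W[g(u)+\nu]\le U$ a.e.
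\end{lemma}

\begin{proof}
Let $\sigma=\tau^s$ be so small that $A\sigma\le1$ and $(A\sigma)^{qs}\le\sigma$. By (G1) and (ii),
\[
\W[g(U)]\le(A\sigma)^{qs}\W[\mu]\le\W[\tau\mu]<\infty\quad\text{a.e.}
\]
So $g(U)$ is locally integrable, and $K\W[g(u)+\nu]\le2^sK(1+K)\W[\tau\mu]\le U$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT6}]
Each implication below is understood up to replacing $\mu$ by a small multiple. Theorem \ref{T21}, with $\omega=g(u)+\mu$ and $\kappa=1$, shows that (i) implies (iii). By Theorem \ref{T22}, (iii) implies (ii). Assume (ii), and let $u_0=0$ and $u_{j+1}=\W[g(u_j)+\tau\mu]$. This sequence is nondecreasing, and $u_j\le U$ a.e.\ by Lemma \ref{iter} with $K=1$. Its limit solves the equation by monotone convergence. The last assertion is Theorem \ref{T23}.
\end{proof}

\section{The quasilinear Dirichlet problem}

Let $1<p\le N$, $d(x)=\dist(x,\partial\Omega)$, $\mathcal A(\xi)=|\xi|^{p-2}\xi$ and $u\wedge n=\min\{u,n\}$. Every $\mu\in\M_b^+(\Omega)$ splits as $\mu_0+\mu_s$, where $\mu_0$ is \emph{diffuse} (it vanishes on sets of zero $p$-capacity) and $\mu_s$ is concentrated on a set of zero $p$-capacity. We identify functions with their quasicontinuous representatives. Parts (a) and (b) of the next statement are proved in \cite{DMOP} (see also \cite[Section 3]{NV}), and (c) is \cite[Theorem 2.1]{PV1}.

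\begin{theorem}\label{known}
Every $\mu\in\M_b^+(\Omega)$ has a potential, and a weak solution of $-\Delta_pv=\mu$ which belongs to $W_0^{1,p}(\Omega)$ is one. Moreover:

{\rm(a)} Let $0\le F\in L^1(\Omega)$ and let $u$ be a potential of $F+\mu$. Then $u\ge0$, $u$ is finite quasi-everywhere, and $u\wedge n\in W^{1,p}_0(\Omega)$. There are diffuse measures $\nu_n\in\M_b^+(\Omega)$ converging narrowly to $\mu_s$ such that, with $\mu_n=\chi_{\{u<n\}}\mu_0+\nu_n$,
\begin{equation}\label{trunc}
\int_\Omega\mathcal A(\nabla(u\wedge n))\cdot\nabla\psi\,dx=\int_{\{u<n\}}F\psi\,dx+\int_\Omega\psi\,d\mu_n\qquad\forall\psi\in W_0^{1,p}(\Omega)\cap L^\infty(\Omega).
\end{equation}

{\rm(b)} Let $F_n\rightharpoonup F$ weakly in $L^1(\Omega)$, and let $\nu_n,\nu_n'\in\M_b^+(\Omega)$ converge narrowly to $\mu_s$ and to $0$. Any sequence of renormalized solutions with data $F_n+\mu_0+\nu_n-\nu_n'$ has a subsequence converging a.e.\ to a renormalized solution with datum $F+\mu$.

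{\rm(c)} Every potential $v$ of $\mu$ satisfies $K^{-1}\W_{1,p}^{d(x)/3}[\mu](x)\le v(x)\le K\W_{1,p}^R[\mu](x)$ a.e., with $K=K(N,p)$.
\end{theorem}

Part (b) applies to data of the form $F_n+\mu_n$, with $\mu_n$ as in (a): take $\nu_n'=\chi_{\{u\ge n\}}\mu_0$, whose mass tends to $0$.

The next estimate is the key to Theorem \ref{MT1}. Its constant does not depend on the measure $-\Delta_pv$. For $p<2$ the monotonicity of $\mathcal A$ degenerates where $\nabla v$ is large. We compensate for this by comparing $u$ with a concave function of $v$, a device familiar from semilinear problems \cite{BC}, and then use Stampacchia's level set method \cite{St}.

\begin{theorem}\label{pert}
Let $\frac12\le\theta<1$. There is $\e_0=\e_0(N,p,\theta,|\Omega|)>0$ with the following property. Let $\eta>0$ and $V\ge0$ with $[V]\le1$. Let $u,v\in W_0^{1,p}(\Omega)$ satisfy $v\ge0$, $-\Delta_pv\ge0$ and $-\Delta_pu=-\Delta_pv+f$, where $f\in L^\infty(\Omega)$ and
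\begin{equation}\label{fb}
0\le f\le\e_0\,\eta^{p-1}(1+V)^\theta(1+v/\eta)^{-6}.
\end{equation}
Then $v\le u\le v+\eta$ a.e.
\end{theorem}

\begin{proof}
The comparison principle gives $v\le u$. Dividing $u$ and $v$ by $\eta$, we may assume that $\eta=1$. Put
\[
\phi(t)=t+\frac t{2(1+t)},\qquad w=(1+v)^{-3},\qquad z=u-\phi(v),\qquad m=\frac{p\theta}{1-\theta}>1 .
\]
Then $\phi(t)\le t+\frac12$, $1\le\phi'\le\frac32$ and $\phi''(v)=-w$. For $0\le t\le\frac12$ let
\[
z_t=(z-t)_+\wedge1,\qquad\psi_t=w^{1/p}z_t^{1+m/p},\qquad E(t)=\int_\Omega|\nabla\psi_t|^p,\qquad Y(t)=\int_{\{z>t\}}w^2 .
\]
Both $z_t$ and $\psi_t$ belong to $W_0^{1,p}(\Omega)$.

\emph{Step 1: an energy inequality.} The function $(\phi'(v)^{p-1}-1)z_t^m\in W_0^{1,p}(\Omega)$ is nonnegative, and $-\Delta_pv\ge0$. Therefore
\begin{align*}
\int_\Omega\mathcal A(\nabla u)\cdot\nabla z_t^m-\int_\Omega fz_t^m&=\int_\Omega\mathcal A(\nabla v)\cdot\nabla z_t^m\le\int_\Omega\mathcal A(\nabla v)\cdot\nabla\big(\phi'(v)^{p-1}z_t^m\big)\\
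&=\int_\Omega\mathcal A(\nabla\phi(v))\cdot\nabla z_t^m-(p-1)\int_\Omega\phi'(v)^{p-2}w|\nabla v|^pz_t^m .
\end{align*}
Writing $D=(\mathcal A(\nabla u)-\mathcal A(\nabla\phi(v)))\cdot\nabla z\ge0$, we obtain
\[
\int_{\{0<z_t<1\}}z_t^{m-1}D+\int_\Omega wz_t^m|\nabla v|^p\le C\int_\Omega fz_t^m .
\]
Young's inequality gives $D\ge\frac12|\nabla u|^p-C|\nabla v|^p$, so $|\nabla z|^p\le C(D+|\nabla v|^p)$. Also $wz_t^m\le z_t^{m-1}$ and $|\nabla w^{1/p}|\le3w^{1/p}|\nabla v|$. Hence
\begin{equation}\label{en}
E(t)\le C\int_\Omega wz_t^m\big(|\nabla z_t|^p+|\nabla v|^p\big)\le C\int_\Omega fz_t^m .
\end{equation}

\emph{Step 2: use of the Hardy inequality.} Since $\theta(m+p)=m$ and $w\le1$, assumption \eqref{fb} gives
\[
fz_t^m\le\e_0(1+V)^\theta w^2z_t^m\le\e_0\big((1+V)\psi_t^p\big)^\theta\big(w^2\chi_{\{z>t\}}\big)^{1-\theta}.
\]
The inequality expressed by $[V]\le1$ extends to $W_0^{1,p}(\Omega)$ by Fatou's lemma. With Poincar\'e's inequality it gives $\int_\Omega(1+V)\psi_t^p\le CE(t)$. By \eqref{en} and H\"older's inequality, $E(t)\le C\e_0E(t)^\theta Y(t)^{1-\theta}$. As $E(t)$ is finite,
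\[
E(t)\le(C\e_0)^{\frac1{1-\theta}}Y(t).
\]

\emph{Step 3: iteration.} Let $\kappa=\frac N{N-1}\le2$ and $t<t'\le\frac12$. On $\{z>t'\}$ we have $\psi_t^{p\kappa}\ge w^2(t'-t)^{(m+p)\kappa}$. The embedding $W_0^{1,p}(\Omega)\subset L^{p\kappa}(\Omega)$ then yields
\[
(t'-t)^{(m+p)\kappa}Y(t')\le CE(t)^\kappa\le C\e_0^{\frac\kappa{1-\theta}}Y(t)^\kappa .
\]
Put $Y_j=Y(\frac12-2^{-j-1})$ and $b=2^{(m+p)\kappa}$. Then $Y_0\le|\Omega|$ and $Y_{j+1}\le Ab^jY_j^\kappa$, where $A=C\e_0^{\kappa/(1-\theta)}$. Choose $\e_0$ so that $A|\Omega|^{\kappa-1}\le b^{-1/(\kappa-1)}$. By induction $Y_j\le|\Omega|b^{-j/(\kappa-1)}$, so $Y(\frac12)=0$. Thus $u\le\phi(v)+\frac12\le v+1$ a.e.
\end{proof}

Hypothesis (G2) is used only through the following inequality.

\begin{lemma}\label{glem}
Assume {\rm(G1)} and {\rm(G2)}, and let $\e>0$. There is $\theta\in[\frac12,1)$ such that for every $\e_0>0$ one can find $\eta\in(0,\e]$ and $M>0$ with
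\[
\lambda g(t+\eta)\le\e_0\,\eta^{p-1}\Big(1+\frac\lambda Mh((1+\e)t)\Big)^\theta(1+t/\eta)^{-6}\qquad\forall t\ge0,\ 0<\lambda\le1 .
\]
\end{lemma}

\begin{proof}
By (G2) there is $b>1$ such that $\ln g(2t)\ge b\ln g(t)>0$ for large $t$. Hence $\ln t=o(\ln g(t))$. Since $t+1\le(1+\e/2)t$ for large $t$, a second use of (G2) gives $\theta\in[\frac12,1)$ such that
\[
g(t+1)(1+t)^6\le h((1+\e)t)^\theta\qquad\text{for large }t .
\]
By (G1) we can choose $\eta\le\min\{\e,1\}$ with $2^6g(2\eta)\le\e_0\eta^{p-1}$. This settles the range $t\le\eta$. The number
\[
S=\sup_{t\ge\eta}g(t+\eta)(1+t/\eta)^6h((1+\e)t)^{-\theta}
\]
is finite. As $\lambda\le\lambda^\theta$, it suffices to define $M$ by $SM^\theta=\e_0\eta^{p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT1}]
Take $\theta$ from Lemma \ref{glem}, then $\e_0$ from Theorem \ref{pert}, and then $\eta$ and $M$ from Lemma \ref{glem}. Assume \eqref{suf} and put $V=\lambda M^{-1}h((1+\e)v)$, so that $[V]\le1$.

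Let $v_n=v\wedge n$. By Theorem \ref{known}(a) with $F=0$, we have $-\Delta_pv_n=\mu_n\ge0$. Since $v_n\le v$, Lemma \ref{glem} shows that every $f$ with $0\le f\le\lambda g(v_n+\eta)$ satisfies \eqref{fb} with $v_n$ in place of $v$. Define $U_0=v_n$, and $U_{j+1}\in W_0^{1,p}(\Omega)$ by
\[
-\Delta_pU_{j+1}=\lambda g(U_j)+\mu_n .
\]
By induction, Theorem \ref{pert} and the comparison principle give $v_n\le U_j\le U_{j+1}\le v_n+\eta$. The inverse of $-\Delta_p$ is continuous from $W^{-1,p'}(\Omega)$ to $W_0^{1,p}(\Omega)$. So $u_n=\lim_jU_j$ belongs to $W_0^{1,p}(\Omega)$, and
\[
-\Delta_pu_n=\lambda g(u_n)+\mu_n,\qquad v_n\le u_n\le v_n+\eta .
\]
The functions $g(u_n)$ are bounded by
\[
g(v+\eta)\le g((1+\e)v)+g(\eta+\eta/\e)\in L^1(\Omega).
\]
Along a subsequence, $\lambda g(u_n)$ therefore converges weakly in $L^1(\Omega)$ to some $F$. By Theorem \ref{known}(b), a further subsequence of $u_n$ converges a.e.\ to a potential $u$ of $F+\mu$. Dominated convergence shows that $F=\lambda g(u)$. Hence $u$ solves \eqref{P}, and $v\le u\le v+\e$.

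Conversely, let $u$ solve \eqref{P}, and apply Theorem \ref{known}(a) with $F=\lambda g(u)$. Since $0\le\mu_n\le-\Delta_p(u\wedge n)$, we have $\mu_n\in W^{-1,p'}(\Omega)$. The solution $v_n\in W_0^{1,p}(\Omega)$ of $-\Delta_pv_n=\mu_n$ satisfies $v_n\le u\wedge n$. By Theorem \ref{known}(b), a subsequence converges a.e.\ to a potential $v\le u$ of $\mu$.

The Hardy inequality follows from Picone's argument \cite{AH}. Let $\psi\in C_c^\infty(\Omega)$, $\sigma>0$ and $U=u\wedge n+\sigma$. By Young's inequality,
\[
\mathcal A(\nabla U)\cdot\nabla\big(|\psi|^pU^{1-p}\big)\le p|\nabla\psi|\Big(\frac{|\psi||\nabla U|}U\Big)^{p-1}-(p-1)\Big(\frac{|\psi||\nabla U|}U\Big)^p\le|\nabla\psi|^p .
\]
Testing \eqref{trunc} with $|\psi|^pU^{1-p}$ gives
\[
\lambda\int_{\{u<n\}}\frac{g(u)}{(u+\sigma)^{p-1}}|\psi|^p\,dx\le\int_\Omega|\nabla\psi|^p\,dx .
\]
Letting $n\to\infty$ and $\sigma\to0$, we get $\lambda[h(u)]\le1$. As $g$ and $h$ are increasing, \eqref{nec} follows.
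\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $0\le b<a$ and $t\ge0$,
\begin{equation}\label{gh}
g(t)+h(t)\le Ce^{at^\beta},\qquad e^{bt^\beta}\le C_b\big(1+\min\{g(t),h(t)\}\big).
\end{equation}
Also, $v$ is a potential of $\mu$ if and only if $\sigma v$ is a potential of $\sigma^{p-1}\mu$.

(a) Necessity follows from \eqref{nec} and \eqref{gh}. Suppose that $\int_\Omega e^{\delta v^\beta}\le A$, and define $\sigma_0$ by $Na(2\sigma_0)^\beta=\delta$. The H\"older and Sobolev inequalities give $[V]\le C\|V\|_{L^N(\Omega)}$. For $\sigma\le\sigma_0$ we thus have $g(2\sigma v)\in L^1(\Omega)$ and
\[
[h(2\sigma v)]\le(\sigma/\sigma_0)^{l\beta-p+1}[h(2\sigma_0v)]\le C(\sigma/\sigma_0)^{l\beta-p+1}A^{1/N}.
\]
For small $\sigma$, Theorem \ref{MT1} with $\e=\lambda=1$ applies to $\sigma^{p-1}\mu$.

(b) Sufficiency follows from (a) and Theorem \ref{known}(c). Suppose that $d_0=\dist(\supp\mu,\partial\Omega)>0$. If $t\ge d(x)/3$ and $B_t(x)$ meets $\supp\mu$, then $t\ge d_0/4$. Hence $\W^R_{1,p}[\mu]\le Kv+C$ for every potential $v$, and (a) gives necessity.

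(c) If $a<a^*$, choose $b>a$ and $v$ as in the definition of $a^*$, and $\e>0$ with $a(1+\e)^\beta\le b$. By \eqref{gh}, condition \eqref{suf} holds for small $\lambda$. If \eqref{P} has a solution, then \eqref{nec}, \eqref{gh} and $[1]<\infty$ show that $b\le a^*$ for every $b<a$. So $a\le a^*$.
\end{proof}

\begin{remark}\label{sharp}
The existence part of Theorem \ref{MT1} is false if $\e=0$ in \eqref{suf}. Let $p<N$, $\Omega=B_1$, $g=P_{l,a,1}$ and
\[
v=\frac pa\ln\frac1{|x|},\qquad\mu=-\Delta_pv=\kappa|x|^{-p},\qquad\kappa=(N-p)\Big(\frac pa\Big)^{p-1}.
\]
Then $g(v)+h(v)\le C|x|^{-p}$. So $g(v)\in L^1(\Omega)$, and by Hardy's inequality $\lambda[h(v)]\to0$ as $\lambda\to0$. Suppose that $u$ solves \eqref{P} for some $\lambda>0$. The comparison principle, which is valid for $L^1$ data, gives $u\ge v$. Hence $-\Delta_pu\ge(\kappa+\lambda/2)|x|^{-p}\chi_{B_\rho}$ for some $\rho>0$. Comparison with the radial solution for this datum gives $au\ge p_1\ln(\rho/|x|)$, with $p_1>p$. Then $|x|^ph(u)\to\infty$ as $x\to0$, and dilating a test function shows that $[h(u)]=\infty$. This contradicts Theorem \ref{MT1}.
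\end{remark}

\begin{proof}[Proof of Theorem \ref{MT2}]
Write $\W=\W^R_{1,p}$, $s=\frac1{p-1}$ and $\Lambda(r)=(\ln\frac1r)^{1/\beta}$. For $r\le\rho$, the integral $\int_{B_r}f$ is comparable to $r^{N-p}\Lambda(r)^{p-1}$. For small $|x|$ it follows that
\[
\W[f](x)\ge c\int_{2|x|}^\rho\Lambda(t/2)\frac{dt}t\ge c'\Big(\ln\frac1{|x|}\Big)^{1+\frac1\beta}.
\]
So \eqref{expW} fails, and $f\,dx$ is not admissible by Corollary \ref{cor}(b).

\emph{Step 1: test measures.} Let $E\subset B_\rho$ have positive measure. Define $r\le\rho$ by $|E|=|B_r|$, and put $\nu^E=r^{-p}\Lambda(r)^{p-1}\chi_E\,dx$. As $f$ is radially nonincreasing,
\begin{equation}\label{fE}
\int_Ef\le\int_{B_r}f\le C\nu^E(E).
\end{equation}
The bound $|E\cap B_t(x)|\le|B_1|\min\{t,r\}^N$ gives $\W[\nu^E]\le C_1\Lambda(r)$. Every measure $\nu$ satisfies $\nu(B_t(x))\le t^{N-p/2}I(x)$, where $I(x)=\int|x-y|^{p/2-N}d\nu(y)$. So $\W[\nu]^{p-1}\le CI$ and $\int_\Omega\W[\nu]^{p-1}\le C\nu(\R^N)$. In particular
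\[
\big|\{x\in\Omega:\W[\nu^E]>1\}\big|\le Cr^{N-p}\Lambda(r)^{p-1}.
\]
With $\delta=(N-p)/(2C_1^\beta)$, we conclude that
\begin{equation}\label{unif}
\int_\Omega\exp\big(\delta\W[\nu^E]^\beta\big)\le e^\delta|\Omega|+Cr^{\frac{N-p}2}\Lambda(r)^{p-1}\le C_2,
\end{equation}
where $C_2$ does not depend on $E$.

\emph{Step 2: superposition.} Suppose that $\mathcal C$ does not dominate $f\,dx$. Choose Borel sets $E_n$ with $\int_{E_n}f>n4^n\mathcal C(E_n)$. Put $\nu_n=\nu^{E_n\cap B_\rho}$ and $\mu=\sum_{n\ge1}4^{-n}\nu_n$, which is a finite measure. By \eqref{fE}, $\mu(E_n)>C^{-1}n\,\mathcal C(E_n)$, so $\mathcal C$ does not dominate $\mu$.

On the other hand $\mu(B)\le\sup_n2^{-n}\nu_n(B)$ for every ball $B$, whence
\[
\W[\mu]\le\sum_n2^{-ns}\W[\nu_n]\le C_3\sup_n2^{-ns/2}\W[\nu_n].
\]
Since $e^{\sigma t}-1\le\sigma e^t$ for $0\le\sigma\le1$, we get
\[
\exp\big(\delta C_3^{-\beta}\W[\mu]^\beta\big)\le1+\sum_n2^{-ns\beta/2}\exp\big(\delta\W[\nu_n]^\beta\big).
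\]
This is integrable by \eqref{unif}. So $\mu$ is admissible, which proves the main assertion.

By \cite[Theorem 1.1]{NV}, the capacity in \eqref{NVn} dominates the admissible measures supported in $\overline B_\rho$. It therefore dominates $f\,dx$. Finally, let $\mathcal C$ be the right-hand side of \eqref{NVs}, with $M=1$, on balls of radius at most $R$, and $+\infty$ on all other sets. It does not dominate $f\,dx$, so it fails to dominate some admissible measure.
\end{proof}

\noindent{\bf Application.} Let $N\ge3$, $p=2$ and $g(t)=e^{at}-1-at$, and assume that $\mu(B_t(x))\le Mt^{N-2}$ for all $x$ and $t$. This case is treated in \cite{NV} for an unspecified small $M$. We claim that \emph{\eqref{P} is solvable for small $\lambda$ whenever $aM<2|S^{N-1}|$, and that this constant is optimal.} The computation is close to the exponential estimate in \cite{BLOP}, which concerns the absorption problem.

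Take $b>a$ such that $\kappa=bM/|S^{N-1}|<2$, and put $m_x(t)=\mu(B_t(x))/(Mt^{N-2})\le1$. Comparison with the Newtonian potential gives $bv(x)\le C+\kappa\int_0^1m_x(t)\,dt/t$. Moreover
\[
\exp\Big(\kappa\int_0^1m_x\frac{dt}t\Big)=1+\kappa\int_0^1m_x(t)\exp\Big(\kappa\int_t^1m_x(\sigma)\frac{d\sigma}\sigma\Big)\frac{dt}t\le1+\kappa\int_0^1m_x(t)\,t^{-\kappa}\frac{dt}t .
\]
By Fubini's theorem, $\int_{B_r(y)}m_x(t)\,dx\le C\min\{t,r\}^2r^{N-2}$. Hence $\int_{\Omega\cap B_r(y)}e^{bv}\le Cr^{N-\kappa}$ for $r\le R$. So $e^{bv}\chi_\Omega$ is integrable and has a bounded Newtonian potential. Picone's argument applied to that potential gives $[e^{bv}]<\infty$. Thus $a<a^*$, and Corollary \ref{cor}(c) applies. The measure of Remark \ref{sharp} has $aM=2|S^{N-1}|$ and admits no solution.

\section{Quasilinear equations in the whole space}

Let $1<p<N$ and $\W=\W_{1,p}$. We use three known facts on nonnegative $p$-superharmonic functions.
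\begin{itemize}
\item[(S1)] A sequence of such functions in a domain, bounded by a function which is finite a.e., has a subsequence converging a.e.\ to a $p$-superharmonic function \cite{KM1}.
\item[(S2)] Along this subsequence, the measures $-\Delta_pu_n$ converge weakly to $-\Delta_pu$, where $u$ is the limit \cite{TW3}.
\item[(S3)] If $u\ge0$ is $p$-superharmonic in $\R^N$, then $\W[-\Delta_pu]\le K(N,p)\,u$ \cite{KM2,PV1}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{MT3}]
By Theorems \ref{T22} and \ref{T23}, after replacing $\mu$ by a fixed multiple, we may assume that $\mu$ satisfies (ii) of Theorem \ref{MT6}.

Let $\zeta_n$ be a standard radial mollifier of radius $r=\frac1{2n}$, and let $\nu_n=\tau(\mu*\zeta_n)\chi_{B_n}$. For $t\ge r$ we have $\nu_n(B_t(x))\le\tau\mu(B_{2t}(x))$. For $t<r$ we have $\nu_n(B_t(x))\le C(t/r)^N\tau\mu(B_{2r}(x))$. Hence $\W[\nu_n]\le K\W[\tau\mu]$, with $K=K(N,p)\ge1$. We take $K$ at least as large as the constant in Theorem \ref{known}(c), and let $\tau$ and $U$ be as in Lemma \ref{iter}.

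Put $g_n=g\wedge n$. Define $U_0=0$ and
\[
-\Delta_pU_{j+1}=g_n(U_j)+\nu_n\ \text{ in }B_n,\qquad U_{j+1}=0\ \text{ on }\partial B_n,
\]
and extend $U_j$ by zero. The data are bounded, so the comparison principle applies and the sequence is nondecreasing. By Theorem \ref{known}(c) and Lemma \ref{iter}, $U_j\le U$ a.e.\ for all $j$. By (S1) and (S2), the limit $u_n\le U$ is $p$-superharmonic in $B_n$, with $-\Delta_pu_n=g_n(u_n)+\nu_n$.

By (S1) and a diagonal argument, a subsequence of $u_n$ converges a.e.\ in $\R^N$ to a $p$-superharmonic function $u\le U$. Since $g(U)\in L^1_{loc}(\R^N)$, we have $g_n(u_n)\to g(u)$ in $L^1_{loc}(\R^N)$. So (S2) gives $-\Delta_pu=g(u)+\tau\mu$. The lower bound for $u$ is (S3). If $\inf u$ were positive, $\W[g(u)]$ would be identically infinite, contrary to (S3).

Conversely, let $u$ be a solution for $\tau=1$. By (S3), the measure $\omega=g(u)+\mu$ satisfies the hypotheses of Theorem \ref{T21} with $\kappa=\min\{1,1/K\}$.
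\end{proof}

\section{Equations of Hessian type}

Let $1\le k<N/2$, $p=k+1$, $\alpha=\frac{2k}{k+1}$ and $\W^T=\W^T_{\alpha,p}$. We denote by $\Phi^k(D)$ the class of $k$-convex functions in an open set $D$ which are not identically $-\infty$ on any component. The following facts are taken from \cite{Tr,TW1,TW2,La,PV1}; for the form of (d), see also \cite[Section 5]{NV}.

\begin{theorem}\label{Hk}
{\rm(a)} $\Phi^k(D)$ is a convex cone of subharmonic functions, stable under mollification (on smaller sets) and under $L^1_{loc}$ limits. In particular, a sequence in $\Phi^k(D)$ which is bounded in $L^1_{loc}$ has a subsequence converging in $L^1_{loc}$ and a.e. The Hessian measure is weakly continuous under this convergence, and $F_k[u+w]\ge F_k[u]+F_k[w]$.

{\rm(b)} Let $D$ be bounded and $-u,-w\in\Phi^k(D)\cap C(\overline D)$. If $F_k[-u]\le F_k[-w]$ in $D$ and $u\le w$ on $\partial D$, then $u\le w$ in $D$.

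{\rm(c)} A function in $\Phi^k(D)$ is continuous in any open set where its Hessian measure has a density in $L^m$ with $m>\frac N{2k}$.

{\rm(d)} Let $\Omega$ be of class $C^2$ and uniformly $(k-1)$-convex, let $0\le\varphi\in C(\partial\Omega)$, and let $\mu$ satisfy \eqref{data}. Then $(\mu,\varphi)$ has a Hessian potential. Every such potential satisfies, with $K=K(N,k)$,
\[
K^{-1}\W^{d(x)/8}[\mu](x)\le v(x)\le K\big(\W^R[\mu](x)+\max\varphi\big).
\]

{\rm(e)} If $u\ge0$ and $-u\in\Phi^k(\R^N)$, then $\W[F_k[-u]]\le K(N,k)\,u$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{MT4}]
For large $n$, the domain $\Omega_n=\{x\in\Omega:d(x)>1/n\}$ is of class $C^2$ and uniformly $(k-1)$-convex. By Theorem \ref{Hk}(b)--(d), the Dirichlet problem in $\Omega_n$ with a bounded nonnegative right-hand side and continuous nonnegative boundary values has a unique solution in $C(\overline\Omega_n)$. Let $\zeta_n$ be as in Section 4.

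\emph{Step 1: existence.} Take $\theta$ from Lemma \ref{glem}, and let $\eta$ and $M$ correspond to a number $\e_0$ chosen below. Put $V=\lambda M^{-1}h((1+\e)v)$, so that $\|V\|_*\le1$. Put also $G=\lambda g(v+\eta)\chi_\Omega$. By Lemma \ref{glem} and H\"older's inequality,
\[
\int_{B_t(x)}G\le\e_0\eta^k|B_t|^{1-\theta}\big(|B_t|+t^{N-2k}\big)^\theta\le C\e_0\eta^kt^{N-2k\theta}\qquad\text{for }t\le R .
\]
So $G\in L^1(\Omega)$, and $K\W^R[G]\le\eta$ if $\e_0=\e_0(N,k,\theta,R)$ is small.

The function $v_n=v*\zeta_n$ is smooth in $\overline\Omega_n$, and $v_n\le v$ because $v$ is superharmonic. Let $w_n$ solve $F_k[-w_n]=\lambda g(v_n+\eta)$ in $\Omega_n$ with zero boundary values. Then $0\le w_n\le\eta$ by Theorem \ref{Hk}(d), and
\[
F_k[-(v_n+w_n)]\ge F_k[-v_n]+\lambda g(v_n+\eta).
\]
Define $U_0=v_n$ and
\[
F_k[-U_{j+1}]=\lambda g(U_j)+F_k[-v_n]\ \text{ in }\Omega_n,\qquad U_{j+1}=v_n\ \text{ on }\partial\Omega_n .
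\]
By comparison, $v_n\le U_j\le U_{j+1}\le v_n+w_n$. The limit $u_n$ solves $F_k[-u_n]=\lambda g(u_n)+F_k[-v_n]$. By Theorem \ref{Hk}(a), a subsequence of $u_n$ converges a.e.\ and in $L^1_{loc}(\Omega)$ to some $u$ with $-u\in\Phi^k(\Omega)$ and $v\le u\le v+\eta$. Since $\lambda g(u_n)\le G$, we obtain $F_k[-u]=\lambda g(u)+\mu$.

It remains to check the boundary condition. Choose a compact set $S\subset\Omega$ outside which $v$ is bounded. Let $b$ be the Hessian potential of $(1,0)$, which is continuous in $\overline\Omega$ and positive in $\Omega$. Fix $A$ such that $A^k\ge G$ in $\Omega\setminus S$ and $Ab\ge\eta$ in $S$. Comparison in $\Omega_n\setminus S$ gives $w_n\le Ab$, so $v\le u\le v+Ab$. By Theorem \ref{Hk}(c), $u$ is continuous near $\partial\Omega$. It therefore extends continuously to $\partial\Omega$, with the values $\varphi$.

\emph{Step 2: a potential below a solution.} Let $u$ solve \eqref{H}, and put $\omega=\lambda g(u)+\mu$ and $u_n=u*\zeta_n\le u$. As $u$ is bounded near $\partial\Omega$, the measure $\omega$ is of the form \eqref{data}. Write $\mu=\psi\omega$ with $0\le\psi\le1$. Take $\psi_j\in C_c(\Omega)$ with $0\le\psi_j\le1$ and $\psi_j\to\psi$ in $L^1(\omega)$. Since $F_k[-u_n]\rightharpoonup\omega$, a diagonal choice $n_j\to\infty$ gives $\psi_jF_k[-u_{n_j}]\rightharpoonup\mu$. Solve
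\[
F_k[-v_j]=\psi_jF_k[-u_{n_j}]\ \text{ in }\Omega_{n_j},\qquad v_j=u_{n_j}\ \text{ on }\partial\Omega_{n_j}.
\]
Let $b_0$ be the Hessian potential of $(0,\varphi)$. Then $\max_{\partial\Omega_n}|u_n-b_0|\to0$, and comparison gives $b_0-o(1)\le v_j\le u_{n_j}\le u$. By Theorem \ref{Hk}(a), a subsequence converges to some $v$ with $F_k[-v]=\mu$ and $b_0\le v\le u$. These bounds and Theorem \ref{Hk}(c) show that $v$ is a Hessian potential of $(\mu,\varphi)$.

\emph{Step 3: the Morrey bound.} Let $B=B_r(x)$ with $B_{25r}(x)\subset\Omega$. For $y\in B$ we have $d(y)/8\ge3r$, and $B\subset B_t(y)$ when $t\ge2r$. By Theorem \ref{Hk}(d), $u^k\ge c\,r^{2k-N}\omega(B)$ in $B$. Since $\lambda\int_Bg(u)\le\omega(B)$, we get $\lambda\int_Bh(u)\le Cr^{N-2k}$. This implies \eqref{Hnec}.

Let $u$ be bounded outside the compact set $S\subset\Omega$, and put $r_0=\dist(S,\partial\Omega)/26$. A ball of radius $r\le r_0$ either misses $S$ or is covered by the estimate just proved. For $r>r_0$ we use $h(u)\le h(1)+g(u)\in L^1(\Omega)$. Hence $\|h(v)\|_*\le\|h(u)\|_*<\infty$.

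\emph{Step 4: the case $g=P_{l,a,\beta}$.} The Hessian potentials of $(\tau^k\mu,\tau\varphi)$ are the functions $\tau v$, and H\"older's inequality gives $\|V\|_*\le C\|V\|_{L^N(\Omega)}$. So the proofs of Corollary \ref{cor}(a) and (c) apply with $\|\cdot\|_*$ in place of $[\,\cdot\,]$. Finally, $\W^R[f]$ is bounded for $f$ as in \eqref{data}, and $\mu'$ has compact support. As in the proof of Corollary \ref{cor}(b), Theorem \ref{Hk}(d) then gives $v\le C(\W^R[\mu]+1)$ and $\W^R[\mu]\le C(v+1)$. This yields the criterion in terms of $\W^R[\mu]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT5}]
The proof of Theorem \ref{MT3} uses the operator only through (S1)--(S3) and through the Dirichlet problem in balls with bounded data, namely its solvability, the comparison principle and the upper Wolff estimate. For $F_k[-\,\cdot\,]$, properties (S1) and (S2) follow from Theorem \ref{Hk}(a), since nonnegative superharmonic functions lying below a fixed a.e.\ finite function are bounded in $L^1_{loc}$. Property (S3) is Theorem \ref{Hk}(e), and the facts on balls are Theorem \ref{Hk}(b)--(d). The same proof therefore applies.
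\end{proof}

\end{document}
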